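\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\vol}{\operatorname{vol}}

\title{Matching Bounds for the Multi-Field Bounce Action\\ in a Random Quartic Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove matching lower and upper bounds on the least bounce action of $N$ scalar fields with a random quartic potential, neglecting gravity. For independent uniform coefficients and overall coupling $\lambda$, the action is asymptotic to $8\pi^2/(3\lambda N\ln N)$. This replaces the earlier estimates $N^{-2.66}$ and $N^{-1}$, and shows that the worst case bound $N^{-3}$ is far from typical. The best straight line trajectory overestimates the action by a factor that tends to about $1.7$. We also prove that the fraction of vacua whose action exceeds any fixed threshold is $\exp[-\frac1{48}N^4\ln N+O(N^4)]$.
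\end{abstract}

\section{Introduction}

A landscape of vacua can only be relevant to cosmology if some of its vacua live long enough. The semiclassical decay rate is governed by the least Euclidean action $S_B$ of a bounce \cite{Coleman}. With many scalar fields there are many ways out of a vacuum, so one needs to know how $S_B$ depends on the number of fields $N$.

Greene et al.\ \cite{Greene} posed this question for a quartic potential with random coefficients. From a numerical proxy for the action they inferred $S_B\propto N^{-2.66}$. Aravind, Lorshbough and Paban \cite{ALP} derived a lower bound proportional to $N^{-3}$ for all potentials with bounded coefficients, using a numerical estimate of the bounce radius. Dine and Paban \cite{DP} then argued that decay proceeds along one of the lightest mass eigenstates, which gives a median action $97.5/N$. A general lower bound free of numerical input was later found by Sato and Takimoto \cite{ST}. To our knowledge no estimate of the typical action has been matched by a lower bound that covers all trajectories.

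In this work we obtain such a pair of bounds. With the conventions of section four they give
\begin{equation}\label{intro}
S_B=\frac{8\pi^2}{3\lambda N\ln N}\left[1+O\!\left(\frac{\ln\ln N}{\ln N}\right)\right]
\end{equation}
in probability. The logarithm is a collective effect. A light field sources every heavier field through the cubic couplings, and each heavy field lowers the effective quartic coupling by an amount inversely proportional to its squared mass. The squared masses are spaced by about $1/N$, so the total is of order $N\sum_c 1/c$. The main task is to prove that no other field configuration does better. We also determine the leading exponent of the fraction of long lived vacua, for which \cite{Greene} and \cite{DP} proposed different laws.

Section two sets up the variational problem, and section three treats curved and straight trajectories for a fixed potential. The two bounds are proved in section four. Section five concerns long lived vacua. We compare with earlier work in section six and conclude in section seven.

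\section{Tunneling as a Variational Problem}

Let $\phi:\R^4\to\R^N$ and let $U=M+T+Q$, where $M$, $T$ and $Q$ are homogeneous polynomials (forms) of degrees two, three and four, and $M$ is positive definite. For a form $P$ we write $\|P\|=\max_{|u|=1}|P(u)|$. The Euclidean action is
\begin{equation}
S=\tfrac12K-W,\qquad K[\phi]=\int d^4x\,|\nabla\phi|^2,\qquad W[\phi]=-\int d^4x\,U(\phi).
\end{equation}
A bounce is a nonzero smooth solution of $\Delta\phi=\partial U/\partial\phi$ in the Sobolev space $H^1$. We do not assume $O(4)$ symmetry. We denote by $S_B$ the infimum of the action over bounces, with $S_B=\infty$ if there are none.

Every bounce obeys Derrick's identity $K=4W$, so its action equals $K^2/(16W)$. Following \cite{CGM}, define $S_*\in(0,\infty]$ by
\begin{equation}\label{Sstar}
\frac1{S_*}=\sup_{0\neq\phi\in H^1}\frac{16\max(W[\phi],0)}{K[\phi]^2}.
\end{equation}
The ratio is invariant under dilations of $x$, and $S_B\ge S_*$.

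We will use the sharp Sobolev inequality \cite{Talenti}, applied to $|\phi|$. Since $|\nabla|\phi||\le|\nabla\phi|$, it gives
\begin{equation}\label{sob}
\int d^4x\,|\phi|^4\le\frac{3}{32\pi^2}K[\phi]^2 .
\end{equation}
It is saturated by the Fubini profile $\psi=(1+|x|^2)^{-1}$ \cite{Fubini}, for which $K=4\pi^2/3$, $\int\psi^3=\pi^2/2$ and $\int\psi^4=\pi^2/6$. This profile is not square integrable, so we truncate it:
\[
\psi_R=\max\{\psi-(1+R^2)^{-1},\,0\},\qquad I_p=\int d^4x\,\psi_R^p .
\]
Using $\psi_R^4\ge\psi^4-4\psi^3/R^2$, we have
\begin{equation}\label{profile}
K[\psi_R]\le\frac{4\pi^2}{3},\quad I_2\le\pi^2\ln(1+R^2),\quad I_3\le\frac{\pi^2}{2},\quad I_4\ge\frac{\pi^2}{6}\Big(1-\frac{12}{R^2}\Big).
\end{equation}

Because $Q$ may be negative, the existence theorems of \cite{CGM,BL} do not apply directly. The following lemma fills the gap by the standard method of Brezis and Nirenberg \cite{BN}.

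\begin{lemma}\label{exist}
Let $\gamma_4=\max\{0,-\min_{|u|=1}Q(u)\}$. Suppose that $\gamma_4=0$, or that $T(u)\ne0$ at some unit vector with $Q(u)=-\gamma_4$. Then $S_B=S_*$, and this value is attained by a bounce when it is finite.
\end{lemma}

\begin{proof}
If $U\ge0$ then $S_B=S_*=\infty$. Otherwise $\Lambda=1/(16S_*)$ is positive, as one sees by setting $\phi$ equal to a point with $U<0$ on a large ball. It is finite by (\ref{sob}), because $-U\le-c_0|\phi|^2+C|\phi|^4$ for some $c_0,C>0$.

We first show that $\Lambda>3\gamma_4/(32\pi^2)$. For $\gamma_4>0$, choose the sign of $u$ so that $T(u)<0$ and take $\phi=R\,\psi_Ru$. By (\ref{profile}),
\[
W/R^4=\gamma_4I_4+|T(u)|I_3/R-M(u)I_2/R^2>\gamma_4\pi^2/6
\]
for large $R$, while $K\le4\pi^2R^2/3$. This proves the claim.

Take a maximizing sequence $\phi_j$, dilated so that $K[\phi_j]=1$ and $W[\phi_j]\to\Lambda$. The bound on $-U$ above makes it bounded in $H^1$. Since $-U\le\|T\||\phi|^3+\gamma_4|\phi|^4$, the claim prevents it from tending to zero in $L^3$. By Lions' lemma \cite[Lemma I.1]{Lions}, a subsequence of suitable translates therefore converges weakly and almost everywhere to some $\phi\ne0$.

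Put $\chi_j=\phi_j-\phi$ and $\theta=K[\phi]\in(0,1]$. Then $K[\chi_j]\to1-\theta$ and
\[
W[\phi_j]=W[\phi]+W[\chi_j]+o(1).
\]
Indeed, in a mixed monomial of total degree $p\le4$, the factor of degree $r<p$ in $\chi_j$ tends weakly to zero in $L^{p/r}$, and the remaining factor lies in the dual space. Hence
\[
\Lambda\le W[\phi]+\Lambda(1-\theta)^2\le\Lambda\,[\theta^2+(1-\theta)^2],
\]
which forces $\theta=1$ and $W[\phi]=\Lambda$.

Thus $\phi$ maximizes $W-\Lambda K^2$, and so do its dilations. They satisfy $4\Lambda K\Delta\phi=\partial U/\partial\phi$. The dilation with $K=1/(4\Lambda)$ solves the equation of motion and has action $S_*$. It is smooth by the Brezis--Kato regularity argument \cite{BK}.
\end{proof}

\section{Fixed Potentials: Curved and Straight Trajectories}

Both kinds of trajectory are controlled by the quantity
\begin{equation}
G=\max_{|u|=1}\frac{T(u)^2}{M(u)} .
\end{equation}
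For a unit vector $u$ and real $f$, completing the square gives
\begin{equation}\label{square}
-U(fu)\le\Big[\frac{T(u)^2}{4M(u)}-Q(u)\Big]f^4 .
\end{equation}
Inserting this in (\ref{Sstar}) and using (\ref{sob}), we obtain a bound valid for all trajectories,
\begin{equation}\label{general}
\frac{8\pi^2}{3S_*}\le G+4\|Q\| .
\end{equation}
This is a bound of the type found in \cite{ST}, with their constant $24$ replaced by the Sobolev constant $8\pi^2/3$. We do not claim this step as new.

The straight line approximation \cite{Dasgupta,Sarid} restricts (\ref{Sstar}) to fields $\phi=f(x)u$ with $u$ constant. Let $S_{\rm line}$ be its result, optimized over $u$. Let $\hat S$ be the least bounce action of the single field potential $f^2-f^3$, whose numerical value is $\hat S\simeq45.4$ \cite{Sarid}. The strict inequality $\hat S>8\pi^2/3$ needs no numerics: the bounce exists by Lemma \ref{exist}, and $f^3-f^2<f^4/4$ except at $f=0,2$.

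When $Q=0$, rescaling $f$ and $x$ shows that the direction $u$ has action $\hat S\,M(u)/T(u)^2$. By (\ref{sob}), including $Q$ changes $16W/K^2$ by at most $3\|Q\|/(2\pi^2)$. Therefore
\begin{equation}\label{line}
\left|\frac1{S_{\rm line}}-\frac{G}{\hat S}\right|\le\frac{3\|Q\|}{2\pi^2}.
\end{equation}

\section{Matching Bounds: Random Quartic Potentials}

\subsection{The Ensemble}

We take the potential of \cite{Greene,ALP},
\begin{equation}\label{pot}
U=\lambda\Big(v^2\sum_aA_{aa}\phi_a^2+v\sum_{a,b,c}A_{abc}\phi_a\phi_b\phi_c+\sum_{a,b,c,d}A_{abcd}\phi_a\phi_b\phi_c\phi_d\Big).
\end{equation}
All coefficients are independent and uniform, with $A_{aa}\in[q,1]$, $A_{abc}\in[-1,1]$ and $A_{abcd}\in[-q_4,q_4]$. Here $q_4$ is fixed, and $q\in[0,\frac12]$ may depend on $N$. It is called $q_{2,\min}$ in \cite{ALP}, and $q=0$ in \cite{Greene,DP}. Rescaling $\phi$ and $x$ shows that the action is independent of $v$ and proportional to $1/\lambda$. We set $\lambda=v=1$ in the proofs.

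Write $\mu_a=A_{aa}$, and collect equal monomials so that $T=\sum_{a\le b\le c}t_{abc}\phi_a\phi_b\phi_c$, and likewise for $Q$. We use only the following properties of the monomial coefficients.
\begin{itemize}
\item They are independent of each other and of the $\mu_a$, have mean zero, and are bounded in modulus by a constant $s$.
\item Their densities are bounded above by a constant, and bounded below by a positive constant on a fixed interval $[-\delta,\delta]$.
\item A cubic coefficient has variance $\sigma_j^2$ when its monomial contains $j$ distinct fields, and $\sigma_1^2\le\kappa$, where
\begin{equation}
\kappa=\max\{\sigma_2^2,\ \sigma_3^2/2\}.
\end{equation}
\end{itemize}
We also allow $Q\equiv0$. The ensemble as stated has $(\sigma_1^2,\sigma_2^2,\sigma_3^2)=(\frac13,1,2)$, so $\kappa=1$. If $A_{abc}$ is instead a symmetric tensor with uniform entries, then $\kappa=6$. If the sum is restricted to $a\le b\le c$, then $\kappa=\frac13$.

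For each $Q$, the hypothesis of Lemma \ref{exist} can fail only for $T$ in a hyperplane. Hence $S_B=S_*$ almost surely.

The large parameter, and the number of fields with squared mass comparable to the lightest, are
\begin{equation}
\ell=\ln\frac1{q+1/N},\qquad k_0=\lceil1+qN\rceil\in[Ne^{-\ell},\,2Ne^{-\ell}] .
\end{equation}
We write $X=O_P(Y)$ if for every $\epsilon>0$ there are $C$ and $\ell_0$ such that $\Prob(|X|>CY)\le\epsilon$ for all $N$ and $q$ with $\ell\ge\ell_0$. Constants may depend on those in the list above, but not on $N$ or $q$.

Relabel the fields so that $\mu_1\le\dots\le\mu_N$. The listed properties still hold conditionally on the masses.

\begin{lemma}\label{mass}
There is $L=O_P(1)$ such that $L^{-1}(c+k_0)\le N\mu_c\le L(c+k_0)$ for all $c$. Moreover, simultaneously for all $k_0\le k\le N$,
\begin{equation}\label{harm}
\sum_{c>k}\frac1{\mu_c}=N\ln\frac Nk+O_P(N),\qquad\sum_{c=1}^N\frac1{\mu_c}=N\ell+O_P(N).
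\end{equation}
\end{lemma}

\begin{proof}
We may write $\mu_c=q+(1-q)E_c/E_{N+1}$, where $E_c$ is the $c$th partial sum of independent unit exponential variables. By the strong law, $E_c/c$ is almost surely bounded above and away from zero. This gives the first statement.

The mean $\bar\mu_c=q+(1-q)c/(N+1)$ is at least $c/(4N)$, and the variance of $\mu_c$ is at most $c/N^2$. Hence
\[
\sum_c\Big|\frac1{\mu_c}-\frac1{\bar\mu_c}\Big|\le4LN^2\sum_c\frac{|\mu_c-\bar\mu_c|}{c^2}=O_P(N),
\]
since the last sum has expectation at most $N^{-1}\sum_c c^{-3/2}$. Next, $1/\bar\mu_c=N(1+O(e^{-\ell}))/(c+q')$ with $q'=q(N+1)/(1-q)\le4k_0$. Summing over $c>k$ gives the first formula. The terms with $c\le k_0$ contribute at most $LN$, which gives the second.
\end{proof}

From now on we condition on masses for which these estimates hold with fixed constants.

We need two standard facts about a form $P$ of degree $p\le4$ in $n$ variables. The first is Banach's theorem \cite{Banach} that the associated symmetric multilinear form obeys $|\tilde P(u_1,\dots,u_p)|\le\|P\|\prod_i|u_i|$. In particular
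\begin{equation}\label{lip}
|P(u)-P(u')|\le4\|P\|\,|u-u'|\qquad(|u|,|u'|\le1).
\end{equation}
The second is that the unit sphere has a $\frac18$-net of at most $17^n$ points \cite{Vershynin}. By (\ref{lip}), $\|P\|$ is at most twice the maximum of $|P|$ on this net.

The squares of the monomials of a unit vector sum to at most one. So if $P$ has independent centered coefficients bounded by $s$, Hoeffding's inequality on the net gives
\begin{equation}\label{norm}
\Prob\big(\|P\|>6s\sqrt n\,\big)\le2\cdot17^ne^{-9n/2}<\tfrac12 .
\end{equation}
In particular $\|Q\|=O_P(\sqrt N)$, which will be negligible compared with $G$.

\subsection{Lower Bound: All Trajectories}

Group the cubic monomials according to their heaviest field,
\begin{equation}
T(u)=\sum_cu_c\,g_c(u),\qquad g_c(u)=\sum_{a\le b\le c}t_{abc}u_au_b ,
\end{equation}
where $c$ is held fixed in the second sum. The $g_c$ involve disjoint sets of coefficients and are therefore independent. By Cauchy--Schwarz,
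\begin{equation}\label{CS}
G\le\max_{|u|=1}\sum_c\frac{g_c(u)^2}{\mu_c}.
\end{equation}
The difficulty is that the maximizing $u$ depends on the couplings and may be spread over many mass scales. We show that spreading loses more in the mean than it can gain in the fluctuations.

Set $n_{-1}=0$ and $n_i=\min(2^ik_0,N)$ for $0\le i\le J$, where $J=O(\ell)$ is the first index with $n_J=N$. Let $u^{(i)}$ be the projection of the unit vector $u$ on the first $n_i$ coordinates, and let $w_i=|u^{(i)}-u^{(i-1)}|$. Then $\sum_iw_i^2=1$.

\paragraph{The mean.} Put $z_c=\sum_{a\le c}u_a^2\le1$. For fixed $u$,
\[
\E\,g_c(u)^2=\sigma_2^2\sum_{a<c}u_a^2(u_a^2+u_c^2)+\sigma_3^2\sum_{a<b<c}u_a^2u_b^2+\sigma_1^2u_c^4\le\kappa z_c^2\le\kappa z_c .
\]
If $n_{i-1}<b\le n_i$, then (\ref{harm}) gives $\sum_{c\ge b}1/\mu_c\le N(\ell-i\ln2+C)$. Therefore
\begin{equation}\label{mean}
\sum_c\frac{\E\,g_c(u)^2}{\mu_c}\le\kappa\sum_bu_b^2\sum_{c\ge b}\frac1{\mu_c}\le\kappa N\Big(\ell+C-\ln2\sum_i i\,w_i^2\Big).
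\end{equation}

\paragraph{The fluctuation.} Define the quartic forms
\[
Y(u)=\sum_{c=1}^N\frac{g_c(u)^2-\E\,g_c(u)^2}{\mu_c},\qquad Y_i(y)=\sum_{c>n_{i-1}}\frac{g_c(y)^2-\E\,g_c(y)^2}{\mu_c},
\]
where $Y_i$ is regarded as a form on $\R^{n_i}$. Since $g_c$ depends only on the first $c$ coordinates,
\[
Y(u^{(i)})-Y(u^{(i-1)})=Y_i(u^{(i)})-Y_i(u^{(i-1)}).
\]
Summing over $i$ and using (\ref{lip}), we find for every unit $u$
\begin{equation}\label{tele}
|Y(u)|\le4\sum_{i=0}^J\|Y_i\|\,w_i .
\end{equation}

For a fixed unit $y$, Hoeffding's inequality makes $g_c(y)$ subgaussian with a constant depending only on $s$. The variables $g_c(y)^2-\E g_c(y)^2$ are thus independent, centered and uniformly subexponential. For such variables $X_c$ and weights $\omega_c$, Bernstein's inequality \cite[Theorem 2.8.2]{Vershynin} reads
\[
\Prob\Big(\Big|\sum_c\omega_cX_c\Big|>t\Big)\le2\exp\Big[-c_0\min\Big(\frac{t^2}{\sum_c\omega_c^2},\frac{t}{\max_c|\omega_c|}\Big)\Big].
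\]
For $\omega_c=1/\mu_c$ with $c>n_{i-1}$, Lemma \ref{mass} gives
\[
\sum_c\omega_c^2\le\frac{2L^2N^2}{n_i},\qquad\max_c\omega_c\le\frac{2LN}{n_i}.
\]
Take $t=\tau LN$ with $\tau\ge1$, and apply the inequality at each point of the net in $\R^{n_i}$:
\[
\Prob\big(\|Y_i\|>2\tau LN\big)\le2\cdot17^{n_i}e^{-c_0\tau n_i/2}.
\]
The $n_i$ are distinct positive integers. The sum of these probabilities over $i$ therefore tends to zero as $\tau\to\infty$, uniformly in $N$ and $q$. Hence $\max_i\|Y_i\|=O_P(N)$.

\paragraph{Combining the two.} By (\ref{mean}) and (\ref{tele}) there is $C'=O_P(1)$ such that, simultaneously for all unit $u$,
\begin{align*}
\frac1N\sum_c\frac{g_c(u)^2}{\mu_c}&\le\kappa\ell+C'+\sum_{i=1}^J\big(C'w_i-\kappa\,i\,w_i^2\ln2\big)\\
&\le\kappa\ell+C'+\frac{C'^2}{4\kappa\ln2}\sum_{i=1}^J\frac1i .
\end{align*}
The last sum is $O(\ln\ell)$. With (\ref{CS}) and (\ref{general}) we conclude that
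\begin{equation}\label{lower}
G\le\kappa N\,[\ell+O_P(\ln\ell)],\qquad\frac{8\pi^2}{3S_*}\le\kappa N\,[\ell+O_P(\ln\ell)] .
\end{equation}

\subsection{Upper Bound: A Parabolic Trajectory}

We now construct a field that saturates (\ref{lower}). It moves along a light direction while the heavy fields follow their tree level response.

Take $n=1$ if $\kappa=\sigma_2^2$, and $n=\lceil\ell\rceil$ otherwise. Let $u=(e_1+\dots+e_n)/\sqrt n$, where $e_a$ are the coordinate vectors. The heavy fields are those with $c>k$, where $k=\lceil\ell^3\rceil k_0$. For large $\ell$ we have $n\le k<N$. Define
\begin{equation}
h=\sum_{c>k}\frac{g_c(u)}{2\mu_c}\,e_c,\qquad\Gamma=\sum_{c>k}\frac{g_c(u)^2}{4\mu_c}.
\end{equation}
For $c>k$, the $g_c(u)$ are independent, with bounded fourth moments and variance
\[
\frac{\sigma_2^2}{n}+\frac{\sigma_3^2}{2}\Big(1-\frac1n\Big)\in[\kappa(1-1/\ell),\,\kappa].
\]
Also $\sum_{c>k}\mu_c^{-2}\le L^2N^2/k$. The inequalities of Chebyshev and Markov, with Lemma \ref{mass}, then give
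\begin{equation}\label{Gamma}
\Gamma=\frac{\kappa N}{4}\,[\ell-3\ln\ell+O_P(1)],\qquad|h|^2=O_P\Big(\frac{N^2}{k}\Big),\qquad M(u)=O_P\Big(\frac{\ell k_0}{N}\Big).
\end{equation}

The trial field is
\begin{equation}\label{trial}
\phi=f\,u-f^2h,\qquad f=\alpha\,\psi_R,\qquad\alpha=\frac{\ell\sqrt{k_0}}{N},\qquad R^2=\ell .
\end{equation}
These choices give
\begin{equation}\label{small}
\alpha^2|h|^2=O_P(1/\ell),\qquad1/\alpha\le N/\ell,\qquad M(u)/\alpha^2=O_P(N/\ell).
\end{equation}
Since $u\cdot h=0$ and $0\le f\le\alpha$, the gradient term is
\begin{equation}\label{Ktrial}
K[\phi]=\int d^4x\,|\nabla f|^2\big(1+4f^2|h|^2\big)\le\frac{4\pi^2}{3}\alpha^2\,[1+O_P(1/\ell)] .
\end{equation}

In the potential, the heavy mass terms contribute $\Gamma f^4$. The cubic terms with exactly one heavy index contribute $-2\Gamma f^4$. So we have the exact expression
\begin{equation}\label{Utrial}
-U(\phi)=\Gamma f^4-M(u)f^2-T(u)f^3-T_2f^5+T(h)f^6-Q(\phi),
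\end{equation}
where $T_2=\sum_{a\le n}\sum_{k<b\le c}t_{abc}u_ah_bh_c$. The coefficients appearing in $T_2$ and $T(h)$ have at least two heavy indices, so they are independent of $h$. Taking second moments conditionally on $h$ gives $T_2=O_P(|h|^2)$ and $T(h)=O_P(|h|^3)$. Similarly $T(u)=O_P(1)$.

Integrating (\ref{Utrial}), we obtain
\begin{align*}
\frac{W[\phi]}{\alpha^4I_4}\ge\Gamma&-\frac{M(u)I_2}{\alpha^2I_4}-\frac{|T(u)|I_3}{\alpha I_4}-\alpha|T_2|\\
&-\alpha^2|T(h)|-\|Q\|\big(1+\alpha^2|h|^2\big)^2 .
\end{align*}
By (\ref{profile}) and (\ref{small}), the five subtracted terms are, in order,
\[
O_P(N\ln\ell/\ell),\quad O_P(N/\ell),\quad O_P(N/\ell^2),\quad O_P(N/\ell^{5/2}),\quad O_P(\sqrt N).
\]
Each is $O_P(N)$. We insert this, (\ref{Gamma}), (\ref{Ktrial}) and $I_4\ge\frac{\pi^2}{6}(1-12/\ell)$ into (\ref{Sstar}). The result is
\begin{equation}\label{upper}
\frac{8\pi^2}{3S_*}\ge[1-O_P(1/\ell)]\,[4\Gamma-O_P(N)]=\kappa N\,[\ell-3\ln\ell-O_P(1)] .
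\end{equation}

\subsection{Matching Bounds: Results}

Equations (\ref{lower}) and (\ref{upper}) determine $S_B=S_*$. Together with (\ref{general}) they also give $G=\kappa N[\ell+O_P(\ln\ell)]$, so (\ref{line}) determines $S_{\rm line}$. Restoring $\lambda$, we have proved our main result.

\begin{theorem}\label{main}
In the ensemble of section 4.1, with $\ell=-\ln(q+1/N)$,
\begin{equation}
S_B=\frac{8\pi^2}{3\kappa\lambda N\ell}\Big[1+O_P\Big(\frac{\ln\ell}{\ell}\Big)\Big],\qquad S_{\rm line}=\frac{\hat S}{\kappa\lambda N\ell}\Big[1+O_P\Big(\frac{\ln\ell}{\ell}\Big)\Big].
\end{equation}
\end{theorem}

For $q=0$ and $\kappa=1$ this is (\ref{intro}). For a small fixed $q$, the factor $\ln N$ is replaced by $\ln(1/q)$. The quartic couplings drop out at leading order. As $\ell\to\infty$,
\begin{equation}\label{ratio}
\frac{S_{\rm line}}{S_B}\to\frac{3\hat S}{8\pi^2}\simeq1.7
\end{equation}
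in probability, independently of $\kappa$. Thus, with probability tending to one, the dominant bounce does not follow a straight line.

\section{The Fraction of Long Lived Vacua}

Theorem \ref{main} describes typical vacua, but a landscape could rely on rare ones. We now compute the probability that $S_B\ge B$ for a fixed threshold $B$. Such a vacuum requires nearly all of its couplings to be tuned, so the calculation reduces to a volume in coefficient space.

Identify forms of degree $p\in\{3,4\}$ with their vectors of monomial coefficients in $\R^{D_p}$, where $D_p=\binom{N+p-1}{p}$. Volume estimates of the following kind are due to Blekherman \cite{Blekherman}, who works with the $L^2$ metric on the sphere. We give a short proof in the coordinates we need.

\begin{lemma}\label{volume}
There is an absolute constant $C$ such that the following hold for all $\eta>0$.
\begin{enumerate}
\item[(a)] The forms with $\|P\|\le\eta$ and all coefficients at most $\eta/(6\sqrt N)$ in modulus have volume at least $\frac12(\eta/3\sqrt N)^{D_p}$.
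\item[(b)] The forms with $\|P\|\le\eta$ have volume at most $(C\eta/\sqrt N)^{D_p}$.
\item[(c)] The nonnegative quartic forms whose average over the unit sphere is at most $\eta$ have volume at most $(4C\eta/\sqrt N)^{D_4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply (\ref{norm}) to the uniform distribution on the cube of coefficients.

(b) Fix all but the last index of the tensor $\tilde P(e_{a_1},\dots,e_{a_p})$. By Banach's theorem the resulting vector has length at most $\eta$. Each monomial coefficient is a tensor entry times a multiplicity of at most $p!$. The coefficient vector therefore has length at most $\rho=p!\,N^{(p-1)/2}\eta$. A ball of radius $\rho$ in $\R^D$ has volume at most $(2\pi e\rho^2/D)^{D/2}$, and $D_p\ge N^p/p!$.

(c) These forms make up a convex body $\mathcal K$ on which $O(N)$ acts linearly, preserving volume. Its centroid $P_0$ is thus rotation invariant, so $P_0=\eta'|\phi|^4$ with $\eta'\le\eta$. Milman and Pajor \cite{MP} proved that any convex body in $\R^D$ with centroid $P_0$ satisfies
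\[
\vol\mathcal K\le2^D\vol\big(\mathcal K\cap(2P_0-\mathcal K)\big).
\]
Every $P$ in this intersection has $0\le P\le2\eta$ on the unit sphere. Now apply (b).
\end{proof}

\paragraph{Upper bound on the fraction.} Suppose $S_*\ge B$. For a unit vector $u$, choose its sign so that $T(u)\le0$ and test (\ref{Sstar}) with $\phi=\psi_1u$. Since $M(u)\le1$, we have $W\ge-I_2-Q(u)I_4$. As $Q$ is even, it follows for every unit $u$ that
\begin{equation}
Q(u)\ge-\gamma,\qquad\gamma=\frac1{I_4}\Big(I_2+\frac{K[\psi_1]^2}{16B}\Big),
\end{equation}
where $\gamma$ does not depend on $N$. The only quartic monomials with nonzero spherical average are $u_a^2u_b^2$ with $a\le b$, and their sum is at most one. So $Q+\gamma|\phi|^4$ is a nonnegative form with average at most $\gamma+s$. By (c) and the upper bound on the densities, this has probability at most $(C_B/\sqrt N)^{D_4}$, with $C_B$ independent of $N$.

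If $Q\equiv0$, we use instead $S_*\le S_{\rm line}=\hat S/G\le\hat S/\|T\|^2$. Then $S_*\ge B$ requires $\|T\|^2\le\hat S/B$. By (b), this has probability at most $(C_B/\sqrt N)^{D_3}$.

\paragraph{Lower bound on the fraction.} Let $\eta=\min(\delta,1)/3$, and impose three independent conditions:
\begin{itemize}
\item every $\mu_a$ is at least $\frac12$;
\item $T$ lies in the set (a) with parameter $\eta$;
\item $Q-\eta|\phi|^4$ lies in the set (a) with parameter $\eta/2$.
\end{itemize}
All cubic and quartic coefficients then lie in $[-\delta,\delta]$, where the densities are bounded below. The probability is therefore at least $2^{-N}(c_0/\sqrt N)^{D_3+D_4}$ for some $c_0>0$. On this event $G/4\le\eta^2/2\le Q(u)$ for all unit $u$. By (\ref{square}), $U\ge0$ everywhere, and so $S_B=\infty$.

If $Q\equiv0$, we drop the third condition and decrease $\eta$ until $2\eta^2\le8\pi^2/(3B)$. Then (\ref{general}) gives $S_B\ge B$, on an event of probability at least $2^{-N}(c_B/\sqrt N)^{D_3}$ with $c_B>0$ independent of $N$.

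Since $D_p=N^p/p!+O(N^{p-1})$, the upper and lower bounds agree at leading order.

\begin{theorem}\label{rare}
Fix $\lambda$. For $q_4>0$ and every fixed $B\in(0,\infty]$, uniformly in $q\in[0,\frac12]$,
\begin{equation}
\ln\Prob(S_B\ge B)=-\frac1{48}N^4\ln N+O(N^4).
\end{equation}
For cubic potentials, $Q\equiv0$, and every fixed finite $B>0$,
\begin{equation}
\ln\Prob(S_B\ge B)=-\frac1{12}N^3\ln N+O(N^3).
\end{equation}
\end{theorem}

At this order, a long lived quartic vacuum is as rare as an absolutely stable one. The trial field in the quartic upper bound has $|\phi|\le v/2$, so the suppression does not come from extrapolating the polynomial to large field values.

\section{Comparison With Earlier Work}

For large $N$, the bound of \cite{ALP} is $S_B\gtrsim1.9\times10^{-3}\,q^{5/2}/(\lambda N^3)$. It rests on an assumed and numerically estimated lower limit for the bounce radius. That input can be removed. Their least barrier potential
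\[
U_{LB}(f)=qf^2-N^{3/2}f^3-q_4N^2f^4
\]
satisfies $U(\phi)\ge U_{LB}(|\phi|)$ for all coefficients in the allowed ranges. Since $K[|\phi|]\le K[\phi]$, equation (\ref{Sstar}) shows that $S_*$ is at least the action of $U_{LB}$. Equality holds, along the direction $(1,\dots,1)$, when every coefficient is at its lower limit. By (\ref{line}), for fixed $q>0$ the exact worst case is
\begin{equation}
\min S_B=\frac{\hat S\,q}{\lambda N^3}\,[1+O(1/N)] .
\end{equation}
The power $N^{-3}$ is thus optimal over all potentials. Theorem \ref{main} shows that a typical potential has an action larger by a factor of order $N^2/(q\ell)$.

The exponent $2.66$ of \cite{Greene} was fitted, for $N\le10$, to a barrier integral along straight lines. It was converted to an action using a radius independent of $N$. As was pointed out in \cite{DP}, it need not be the exponent of the action, and Theorem \ref{main} shows that it is not.

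The closest earlier result is the law $97.5/N$ of Dine and Paban \cite{DP}. It comes from tunneling along individual mass eigenstates, and so bounds the action from above. Those authors also examined the direction of largest cubic coupling and concluded that the light eigenstates dominate at large $N$. Theorem \ref{main} shows that their estimate is too large by a factor growing as $\ln N$. The trajectory (\ref{trial}) belongs to neither family, since it displaces each heavy field in proportion to $g_c/\mu_c$. Integrating out heavy fields at tree level is of course standard. What is new here is that the resulting logarithm fixes the least action, including its coefficient.

The fraction of long lived vacua was estimated as $\exp(-{\rm const}\cdot N^{2.66}B)$ in \cite{Greene}, and as $\exp(-{\rm const}\cdot N)$ in \cite{DP}. The second estimate constrains only the masses and self-couplings of the $N$ eigenstates. Theorem \ref{rare} shows that both overestimate the fraction, for cubic as well as quartic potentials.

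Finally, Busoni et al.\ \cite{Busoni} recently showed that a straight Fubini bounce dominates when only the quartic terms matter. Our action also has the Fubini form, but its effective coupling is generated by the cubic terms. This is why a curved trajectory gains the finite factor (\ref{ratio}).

\section{Conclusions}

For the random quartic potential of \cite{Greene,ALP}, we have shown that as $N\to\infty$ and $q\to0$ the least bounce action satisfies
\begin{equation}
S_B\simeq\frac{8\pi^2}{3\kappa\lambda N\,\ln[1/(q+1/N)]}.
\end{equation}
The proof makes no assumption on the trajectory, symmetry or radius of the bounce. We have also shown that the fraction of vacua with action above a fixed threshold is $\exp[-\frac1{48}N^4\ln N+O(N^4)]$. A landscape of $e^{O(N)}$ vacua, each distributed in this way, therefore contains no long lived vacuum with probability tending to one at fixed $\lambda$.

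These are statements about the classical action in flat space. Once $S_B$ is of order one or less, it signals the loss of metastability and no longer gives a reliable rate. The relative error in Theorem \ref{main} decreases slowly, so the formula should not be used as a fit at small $N$. Natural next steps are to find the exact subleading term and to treat correlated couplings, such as those derived from a superpotential.

\end{document}
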